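\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{warn}[thm]{Warning}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem*{ex*}{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\dbl}{\mathrm{dbl}}
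\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Cocone}{\operatorname{Cocone}}
\newcommand{\lsl}[1]{_{/\!/#1}}

\title{Free rigid commutative algebras via lax slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramzi's theorem that the free rigid commutative algebra on a dualizable object of a weakly $2$-presentably symmetric monoidal $(\infty,2)$-category is an oplax colimit over the $1$-dimensional cobordism category. We compute directly the algebra maps from this oplax colimit to an arbitrary commutative algebra $A$: they are dualizable objects in the lax slice over $A$.

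The argument also needs weaker hypotheses. Local presentability is used only to know that postcomposition functors have right adjoints.
\end{abstract}

\tableofcontents

\section*{Introduction}

A symmetric monoidal category is rigid when its objects have duals. After passing to presheaves, this becomes a condition on the unit and on the multiplication: both have to be left adjoints in a suitable sense. In this form, which is due to Gaitsgory and Rozenblyum \cite[Chapter 1, \S 9]{GR}, rigidity makes sense for a commutative algebra in any symmetric monoidal $(\infty,2)$-category $\B$.

Rigid commutative algebras are dualizable, and the maps between them are left adjoints. There is thus a forgetful functor $\CAlg^\rig(\B)\to\B^\dbl$ to the category of dualizable objects and left adjoint morphisms. Ramzi recently described its left adjoint, and the purpose of this note is to give a simpler proof of that description.

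\begin{thm*}[{\cite[Theorem 3.1]{Ram}; Theorem~\ref{thm:main} below}]
Suppose that $\B$ is weakly $2$-presentably symmetric monoidal. Let $b\in\B$ be dualizable, and let $F_b:\Cob\to\B$ be the symmetric monoidal functor on the oriented $1$-dimensional cobordism category with $F_b(+)=b$. Then
\[C=\colim^\oplax_\Cob F_b,\]
with its canonical commutative algebra structure, is the free rigid commutative algebra on $b$.
\end{thm*}

Our approach is to map $C$ into \emph{all} commutative algebras $A$, rigid or not. The lax slice $\B\lsl{A}$, whose objects are the morphisms $X\to A$ and whose morphisms are lax triangles, is a symmetric monoidal $(\infty,1)$-category over $\B$. We show that
\begin{align*}
\Map_{\CAlg(\B)}(C,A)
&\simeq\{\text{symmetric monoidal lifts of $F_b$ to }\B\lsl{A}\}\\
&\simeq\{f:b\to A\mid f\text{ is a dualizable object of }\B\lsl{A}\}\\
&\simeq\{f:b\to A\mid A\otimes b\to A\text{ is an $A$-linear left adjoint}\}.
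\end{align*}
The first line is the universal property of the algebra structure on $C$, and the second is the cobordism hypothesis. The third comes from comparing the definition of a dual with that of an adjoint. When $A$ is rigid, the last condition just says that $f$ is a left adjoint, and this is the required universal property.

\begin{ex*}
Take $\B=\PrL$ and $b=\An$. A morphism $b\to A$ is an object $a\in A$, and $-\otimes a$ is an $A$-linear left adjoint exactly when $a$ is dualizable. So $C$ is the presentably symmetric monoidal category freely generated by a dualizable object, as it should be.
\end{ex*}

It remains to see that $C$ is itself rigid, and for this one has to recognize left adjoints into and out of an oplax colimit. We use the classical fact that a morphism is a left adjoint precisely when it respects right liftings. Right liftings of oplax cocones are computed componentwise, and nothing more is needed.

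\subsection*{Relation to other work}

The theorem is Ramzi's. As explained in the introduction of \cite{Ram}, it was preceded and motivated by Barkan and Steinebrunner's description of the free symmetric monoidal enriched category with duals on an enriched category.

The proof in \cite{Ram} builds a candidate unit and counit and checks one triangle identity, which shows that the free algebra exists and is a retract of $C$. To see that the retract is all of $C$, it passes to the universal example $\Fun(\Cob\op,\PrL)$ and applies a criterion for full faithfulness. That criterion rests on the strictness of lax linear maps over a rigid algebra. The computation above replaces all of these steps. Universal examples are also used in \cite{Ram} to show that the coprojections of an oplax colimit are left adjoints, via a tensoring over $\PrL$ and a cofinality argument, and to construct the algebra structure, via straightening of lax transformations. We prove both facts directly in $\B$. No result of \cite{Ram} is used as an input.

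Several ideas are borrowed. The outline of the proof of rigidity (Theorem~\ref{thm:rigid}), which is to extend scalars to $C$ and test the multiplication on each component, is that of \cite[Theorem 2.5]{Ram}. The counit of \cite[Construction 3.3]{Ram} is what our computation assigns to $f=\id_A$. For strongly locally presentable, $2$-cocomplete $\B$, Proposition~\ref{prop:oplax} is \cite[Propositions 1.28 and 1.31]{Ram}. This behaviour of lax colimits is classical for locally cocomplete bicategories \cite{Street,CKW}; see \cite{CDW} for related $(\infty,2)$-categorical results. Lemma~\ref{lm:criterion} is the formal criterion for adjoints, cf.\ \cite[\S X.7]{ML} and \cite{SW}.

The relation between duals of lax arrows and adjoints is due to Hoyois, Scherotzke and Sibilla \cite[Lemma 2.4]{HSS}; see also \cite[Corollary 2.21]{CCRY}. We prove the case we need. The basic properties of rigid algebras in this generality are due to Neuhauser \cite{Neu}. Finally, describing algebra maps out of a colimit as monoidal lifts to a slice is the approach of Antol\'in-Camarena and Barthel to Thom spectra \cite{ACB}; see also \cite{BL}.

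\subsection*{Sectionwise outline}

Section~\ref{sec:prelim} collects what we need about left adjoints, rigid algebras and oplax colimits. In Section~\ref{sec:cons} we state the universal property of an oplax colimit as a commutative algebra, determine the dualizable objects of lax slices, and deduce rigidity. Section~\ref{sec:proof} proves the main theorem. The algebra structure is constructed in Appendix~\ref{app}.

\subsection*{Conventions}

From now on, ``category'' means $(\infty,1)$-category and ``$2$-category'' means $(\infty,2)$-category.
\begin{enumerate}
\item Mapping anima are denoted by $\Map$, and the mapping categories of a $2$-category by $\Hom$. Composition of $1$-morphisms and whiskering are written by juxtaposition.
\item In $1$-categorical constructions, such as $\CAlg(\B)$ or a fibration over $\B$, the letter $\B$ stands for the underlying category.
\item $\CAT$ is the category of categories in a universe large enough to contain $\B$, with its cartesian monoidal structure. Indexing categories are small.
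\item The unit and multiplication of a commutative algebra are written $\eta$ and $m$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Left adjoints}

\begin{defn}
Let $g:Z\to Z'$ and $h:Y\to Z'$ be morphisms in a $2$-category $\B$. A \emph{right lifting} of $h$ through $g$ is a morphism $k:Y\to Z$ with a $2$-cell $\epsilon:gk\Rightarrow h$ which induces an equivalence $\Map(k',k)\simeq\Map(gk',h)$ for every $k':Y\to Z$. A morphism $f:X\to Y$ \emph{respects} this lifting if $(kf,\epsilon f)$ is a right lifting of $hf$ through $g$.

We say that $\B$ \emph{has right liftings} if they exist for all $g$ and $h$. Equivalently, every postcomposition functor $\Hom(Y,Z)\to\Hom(Y,Z')$ has a right adjoint.
\end{defn}

\begin{lm}\label{lm:criterion}
Suppose that $\B$ has right liftings. A morphism $f:X\to Y$ is a left adjoint if and only if it respects all right liftings of morphisms out of $Y$.
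\end{lm}
\begin{proof}
Suppose that $f\dashv r$, and let $(k,\epsilon)$ be a right lifting of $h$ through $g$. Precomposition with $r$ is left adjoint to precomposition with $f$, compatibly with postcomposition by $g$. For $k':X\to Z$, the map induced by $\epsilon f$ is therefore the composite equivalence
\[\Map(k',kf)\simeq\Map(k'r,k)\simeq\Map(gk'r,h)\simeq\Map(gk',hf).\]

Conversely, let $(r,\epsilon)$ be a right lifting of $\id_Y$ through $f$, and suppose that $f$ respects it. Then $(rf,\epsilon f)$ is a right lifting of $f$ through $f$, so there is a $2$-cell $\gamma:\id_X\Rightarrow rf$ with $\epsilon f\circ f\gamma\simeq\id_f$. This is one triangle identity. By the interchange law,
\[\epsilon\circ f(r\epsilon\circ\gamma r)\simeq\epsilon\circ(\epsilon f\circ f\gamma)r\simeq\epsilon.\]
The universal property of $(r,\epsilon)$ now gives the other one, $r\epsilon\circ\gamma r\simeq\id_r$.
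\end{proof}

\subsection{Rigid algebras}

In this subsection $\B$ is any symmetric monoidal $2$-category. The only modules we need are free ones.

\begin{nota}\label{nota:free}
For $A\in\CAlg(\B)$, let $\B_A\subset\Mod_A(\B)$ be the full sub-$2$-category of free modules. It is symmetric monoidal with unit $A$.\footnote{If $\B$ lacks relative tensor products, form them in $\Fun(\B\op,\CAT)$. The free modules on objects of $\B$ are closed under them.} The $2$-functor $A\otimes-:\B\to\B_A$ is symmetric monoidal and left adjoint to the forgetful $2$-functor:
\begin{equation}\label{eq:free}
\Hom_{\B_A}(A\otimes X,M)\simeq\Hom_\B(X,M).
\end{equation}
For $f:X\to A$, we write $\widetilde f=m(A\otimes f):A\otimes X\to A$ for the corresponding morphism of $\B_A$.
\end{nota}

\begin{obs}\label{obs:modlift}
If $\B$ has right liftings, then so does $\B_A$. Indeed, \eqref{eq:free} identifies each postcomposition functor of $\B_A$ with one of $\B$.
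\end{obs}

\begin{defn}
A commutative algebra $A$ is \emph{rigid} if $\eta:\one\to A$ is a left adjoint in $\B$ and $m:A\otimes A\to A$ is a left adjoint in $\B_A$. Rigid algebras span a full subcategory $\CAlg^\rig(\B)\subset\CAlg(\B)$.
\end{defn}

The second condition is also commonly phrased by saying that $m$ has a right adjoint in $\B$ whose lax $A$-linear structure is strict; see \cite[Section 2]{Neu}.

\begin{lm}\label{lm:rigid}
Let $A$ be rigid. A morphism $f:X\to A$ is a left adjoint in $\B$ if and only if $\widetilde f$ is a left adjoint in $\B_A$.
\end{lm}
\begin{proof}
We have $\widetilde f=m(A\otimes f)$ in $\B_A$ and $f\simeq\widetilde f(\eta\otimes X)$ in $\B$. Left adjoints are closed under composition and preserved by $2$-functors.
\end{proof}

Let $\B^\dbl$ be the subcategory of $\B$ consisting of the dualizable objects and the left adjoint morphisms between them. We include the following known fact \cite{Neu} because it is needed to state the theorem.

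\begin{cor}
The forgetful functor restricts to a functor $\CAlg^\rig(\B)\to\B^\dbl$.
\end{cor}
\begin{proof}
Let $A$ be rigid, with $\eta\dashv\tau$ and $m\dashv\delta$. The morphism $(\tau\otimes A)\delta$ is right adjoint to $m(\eta\otimes A)\simeq\id_A$, so it is equivalent to the identity. As $\delta$ is $A$-linear,
\[(\tau m\otimes A)(A\otimes\delta\eta)\simeq(\tau\otimes A)\,\delta\, m\,(A\otimes\eta)\simeq\id_A.\]
By commutativity the mirror image of this identity holds too. Hence $\tau m$ and $\delta\eta$ exhibit $A$ as its own dual.

Let $h:A\to A'$ be a map of rigid algebras. Extension of scalars $\B_A\to\B_{A'}$ takes the multiplication of $A$ to $\widetilde h:A'\otimes A\to A'$, which is thus a left adjoint. By Lemma~\ref{lm:rigid}, so is $h$.
\end{proof}

Let $\Cob$ be the symmetric monoidal category of oriented $0$-manifolds and oriented $1$-dimensional cobordisms. All of its objects are dualizable. The only other thing we use about it is the cobordism hypothesis in dimension $1$.

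\begin{thm}[\cite{LurCob,Har}]\label{thm:cob}
For a symmetric monoidal category $D$, evaluation at the positive point $+$ identifies the anima of symmetric monoidal functors $\Cob\to D$ with the anima of dualizable objects of $D$.
\end{thm}

For $b\in\B$ dualizable, we denote the corresponding functor by $F_b:\Cob\to\B$.

\subsection{Oplax colimits}

\begin{recoll}\label{recoll:arrows}
For a $2$-category $\B$, let $\Ar^\lax(\B)$ be the category underlying $\Fun_\lax(\Delta^1,\B)$. Its objects are the morphisms of $\B$. A morphism from $f:X\to Z$ to $f':X'\to Z'$ consists of
\[u:X\to X',\qquad v:Z\to Z',\qquad\theta:f'u\Rightarrow vf,\]
and composition is by pasting. The source and target functor $(s,t):\Ar^\lax(\B)\to\B\times\B$ is the orthofibration classified by $\Hom(-,-)\op$. This is \cite[Section 7]{HHLN}, applied to $\B$ with its $2$-cells reversed. Explicitly:
\begin{enumerate}
\item $t$ is a cocartesian fibration, and $(u,v,\theta)$ is cocartesian exactly when $u$ and $\theta$ are invertible. The fiber of $t$ over $Z$ is the \emph{lax slice} $\B\lsl{Z}$, whose objects we write as pairs $(X,f)$.
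\item $s:\B\lsl{Z}\to\B$ is the cartesian fibration classified by $\Hom(-,Z)\op$. In particular, the anima of maps $(X,f)\to(X',f')$ over a given $u:X\to X'$ is $\Map(f'u,f)$.
\item Transport along $g:Z\to Z'$ is a functor $g_*:\B\lsl{Z}\to\B\lsl{Z'}$ over $\B$. It preserves cartesian edges, and on fibers it is postcomposition with $g$.
\end{enumerate}
An \emph{oplax cocone} from $F:I\to\B$ to $Z$ is a lift of $F$ to $\B\lsl{Z}$. These form a category
\[\Cocone(F,Z)=\Fun_{/\B}(I,\B\lsl{Z})\op,\]
with jointly conservative evaluation functors to the categories $\Hom(F(i),Z)$. An oplax cocone $\iota$ from $F$ to $L$, with components $\iota_i:F(i)\to L$, exhibits $L$ as the \emph{oplax colimit} $\colim^\oplax_I F$ if $h\mapsto h\iota$ is an equivalence $\Hom(L,Z)\simeq\Cocone(F,Z)$ for all $Z$.
\end{recoll}

\begin{prop}\label{prop:oplax}
Suppose that $\B$ has right liftings, and let $\iota$ exhibit $L$ as the oplax colimit of $F:I\to\B$.
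\begin{enumerate}
\item Each $\iota_i:F(i)\to L$ is a left adjoint.
\item A morphism $f:L\to Y$ is a left adjoint as soon as each $f\iota_i$ is one.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases we verify the criterion of Lemma~\ref{lm:criterion}. Fix $g:Z\to Z'$.

(1) A functor between cartesian fibrations which preserves cartesian edges and has fiberwise left adjoints has a left adjoint relative to the base \cite[Proposition 7.3.2.6]{HA}. This applies to $g_*:\B\lsl{Z}\to\B\lsl{Z'}$, because the fibers are opposites of mapping categories and $\B$ has right liftings. Apply $\Fun_{/\B}(I,-)\op$ to this relative adjunction. We find that
\[g_*:\Cocone(F,Z)\to\Cocone(F,Z')\]
has a right adjoint which, together with its counit, is computed componentwise. But this functor is postcomposition $\Hom(L,Z)\to\Hom(L,Z')$, and taking the $i$th component is precomposition with $\iota_i$. So $\iota_i$ respects right liftings through $g$.

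(2) Let $(k,\epsilon)$ be a right lifting of $h:Y\to Z'$ through $g$, and let $(k',\epsilon')$ be a right lifting of $hf$ through $g$. The $2$-cell $\epsilon f$ induces $c:kf\Rightarrow k'$, and we must show that $c$ is invertible. Since $f\iota_i$ and $\iota_i$ are left adjoints, both $(kf\iota_i,\epsilon f\iota_i)$ and $(k'\iota_i,\epsilon'\iota_i)$ are right liftings of $hf\iota_i$. Hence $c\iota_i$ is invertible for every $i$. By joint conservativity, so is $c$.
\end{proof}

\section{The construction}\label{sec:cons}

Throughout this section, $\B$ is a symmetric monoidal $2$-category and $F:I\to\B$ is a symmetric monoidal functor. Since $\Ar^\lax$ preserves products, $\Ar^\lax(\B)$ is symmetric monoidal under the componentwise tensor product, and so are the functors $s$ and $t$.

\begin{cons}\label{cons:slice}
The $t$-cocartesian edges are closed under tensor products. Therefore the fiber $\B\lsl{A}$ of $t$ over a commutative algebra $A$ is a symmetric monoidal category over $\B$, functorially in $A$ (see Construction~\ref{cons:S}). Its unit is $(\one,\eta)$, and
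\[(X,f)\otimes(Y,p)=(X\otimes Y,\ m(f\otimes p)).\]
A \emph{monoidal cocone} from $F$ to $A$ is a symmetric monoidal lift of $F$ to $\B\lsl{A}$. We write $\Map^\otimes_{/\B}(I,\B\lsl{A})$ for the anima of these.
\end{cons}

We call an oplax colimit in $\B$ \emph{compatible with the tensor product} if it is preserved by $X\otimes-$ for every $X\in\B$. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:algebra}
Suppose that $F$ has an oplax colimit compatible with the tensor product. Then this oplax colimit refines to a commutative algebra $C$, and its universal cocone to a monoidal cocone $\iota$, in such a way that $h\mapsto h\iota$ is an equivalence
\[\Map_{\CAlg(\B)}(C,A)\simeq\Map^\otimes_{/\B}(I,\B\lsl{A})\]
for every $A\in\CAlg(\B)$.
\end{prop}

\begin{rmk}\label{rmk:unique}
This is the only algebra structure for which the universal cocone is monoidal. Indeed, given another such structure $C'$, the proposition provides an algebra map $C\to C'$ compatible with the cocones. Its underlying morphism is then the identity of the oplax colimit.

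In particular, $C$ is the algebra of \cite[Construction 2.1]{Ram}. That algebra $C'$ is constructed in \cite[Appendix A]{Ram} together with a refinement of the universal cocone to a lax symmetric monoidal functor $I\to\Ar^\lax(\B)$, lying over $F$ and the constant functor at $C'$. The refinement is ``monoidally strict'', meaning that the $2$-cells in its structure maps are invertible. This is exactly a monoidal cocone.
\end{rmk}

\begin{warn}
The lifts in Proposition~\ref{prop:algebra} have to be strong monoidal. Already for $I=\ast$, where $C=\one$, the lax monoidal lifts are the commutative algebras in $\Hom(\one,A)\op$. The adjunction in \cite[Construction 2.1]{Ram} should accordingly be read with monoidally strict transformations.
\end{warn}

The main result of this section is the following.

\begin{thm}\label{thm:rigid}
In the situation of Proposition~\ref{prop:algebra}, suppose that $\B$ has right liftings and that every object of $I$ is dualizable. Then $C$ is rigid.
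\end{thm}

Both this and the main theorem rest on one lemma.

\begin{lm}\label{lm:duals}
Let $A$ be any commutative algebra in $\B$, and let $X\in\B$ be dualizable. An object $(X,f)$ of $\B\lsl{A}$ is dualizable if and only if $\widetilde f:A\otimes X\to A$ is a left adjoint in $\B_A$.
\end{lm}
\begin{proof}
We first reduce to $A=\one$. The $2$-functor $A\otimes-$ and the map $m:A\otimes A\to A$ of commutative algebras in $\B_A$ give symmetric monoidal functors
\[\B\lsl{A}\to(\B_A)\lsl{A\otimes A}\to(\B_A)\lsl{A},\qquad(X,f)\mapsto(A\otimes X,\widetilde f).\]
The composite lies over $A\otimes-$, preserves cartesian edges, and is an equivalence on fibers by \eqref{eq:free}. Thus
\[\B\lsl{A}\simeq\B\times_{\B_A}(\B_A)\lsl{A}\]
as symmetric monoidal categories. An object of a limit of symmetric monoidal categories is dualizable if and only if its components are \cite[Proposition 4.6.1.11]{HA}. Replacing $\B$ by $\B_A$, we may therefore assume that $A=\one$ and $\widetilde f=f$.

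Recall that a pairing $x'\otimes x\to\one$ in a symmetric monoidal category is the evaluation of a duality if and only if the induced map $\Map(z,x\otimes y)\to\Map(x'\otimes z,y)$ is an equivalence for all $y$ and $z$ \cite[\S 4.6.1]{HA}. Fix an evaluation $e:X^\vee\otimes X\to\one$ in $\B$. As $s$ is symmetric monoidal and duals are unique, $(X,f)$ is dualizable if and only if some lift of $e$ to a pairing
\[(e,\alpha):(X^\vee,g)\otimes(X,f)\to(\one,\id),\qquad\alpha:e\Rightarrow g\otimes f,\]
is an evaluation in $\B\lsl{\one}$.

We rewrite such lifts using the equivalences of categories
\[\Hom(Z,X)\simeq\Hom(X^\vee\otimes Z,\one),\qquad v\mapsto v^\flat=e(X^\vee\otimes v).\]
To give $g$ is to give a morphism $r:\one\to X$, with $g=r^\flat$. Then $(rq)^\flat\simeq g\otimes q$, naturally in $Z$ and in $q:Z\to\one$. In particular, to give $\alpha$ is to give a $2$-cell $\gamma:\id_X\Rightarrow rf$, with $\alpha=\gamma^\flat$. It now suffices to show that $(e,\alpha)$ is an evaluation if and only if $\gamma$ is the unit of an adjunction $f\dashv r$.

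For objects $(Y,p)$ and $(Z,q)$ of $\B\lsl{\one}$, consider the map induced by $(e,\alpha)$,
\[\Map\big((Z,q),(X,f)\otimes(Y,p)\big)\to\Map\big((X^\vee,g)\otimes(Z,q),(Y,p)\big).\]
It lies over the equivalence $\Map(Z,X\otimes Y)\simeq\Map(X^\vee\otimes Z,Y)$, so it is an equivalence if and only if it is one on the fiber over each $u:Z\to X\otimes Y$. Put $v=(X\otimes p)u:Z\to X$. By Recollection~\ref{recoll:arrows}, the map on fibers is the map $\Map(fv,q)\to\Map(v^\flat,g\otimes q)$ which sends $\theta$ to the composite
\[v^\flat=e(X^\vee\otimes v)\xrightarrow{\ \alpha(X^\vee\otimes v)\ }g\otimes fv\xrightarrow{\ g\otimes\theta\ }g\otimes q.\]
These two arrows are $(\gamma v)^\flat$ and $(r\theta)^\flat$. So the map on fibers is identified with
\begin{equation}\label{eq:adj}
\Map(fv,q)\to\Map(v,rq),\qquad\theta\mapsto r\theta\circ\gamma v.
\end{equation}
Every $v:Z\to X$ occurs, as one sees by taking $(Y,p)=(\one,\id)$. Hence $(e,\alpha)$ is an evaluation if and only if \eqref{eq:adj} is an equivalence for all $Z$, $v$ and $q$. This says precisely that $\gamma$ is the unit of an adjunction.
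\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The functor $\iota:I\to\B\lsl{C}$ is symmetric monoidal. It preserves the unit, so $\eta:\one\to C$ is the component of $\iota$ at the unit of $I$. This is a left adjoint by Proposition~\ref{prop:oplax}(1).

It also preserves dualizable objects. By Lemma~\ref{lm:duals}, each $\widetilde{\iota_i}=m(C\otimes\iota_i)$ is therefore a left adjoint in $\B_C$. By \eqref{eq:free}, the cocone $C\otimes\iota$ exhibits $C\otimes C$ as the oplax colimit of $C\otimes F$ in $\B_C$, and $\B_C$ has right liftings by Observation~\ref{obs:modlift}. Proposition~\ref{prop:oplax}(2), applied in $\B_C$, shows that $m$ is a left adjoint there.
\end{proof}

\section{The proof}\label{sec:proof}

We first recall the setting of \cite[Definition 2.3]{Ram}.

\begin{defn}\label{defn:weak}
A symmetric monoidal $2$-category is \emph{weakly $2$-presentably symmetric monoidal} if:
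\begin{enumerate}
\item its mapping categories are presentable, and composition preserves colimits in each variable;
\item it has small $2$-colimits, that is, colimits and tensors by small categories, and each $X\otimes-$ preserves them;
\item the functors induced by $\otimes$ on mapping categories preserve colimits in each variable.
\end{enumerate}
\end{defn}

\begin{obs}\label{obs:hyp}
By (1) and the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT}, such a $2$-category has right liftings. Oplax colimits are weighted colimits, and so are built from colimits and tensors. By (2), they exist and are compatible with the tensor product. We will not need (3).
\end{obs}

\begin{thm}\label{thm:main}
Let $\B$ be a symmetric monoidal $2$-category with right liftings. Let $b\in\B$ be a dualizable object such that $F_b$ has an oplax colimit compatible with the tensor product, and give $C=\colim^\oplax_\Cob F_b$ the algebra structure of Proposition~\ref{prop:algebra}. Then $C$ is rigid, $\iota_+:b\to C$ is a left adjoint, and restriction along $\iota_+$ is an equivalence
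\[\Map_{\CAlg^\rig(\B)}(C,A)\simeq\Map_{\B^\dbl}(b,A)\]
for every rigid commutative algebra $A$.

In particular, if $\B$ is weakly $2$-presentably symmetric monoidal, then the forgetful functor $\CAlg^\rig(\B)\to\B^\dbl$ has a left adjoint, given by $b\mapsto\colim^\oplax_\Cob F_b$.
\end{thm}
\begin{proof}
The algebra $C$ is rigid by Theorem~\ref{thm:rigid}, and $\iota_+$ is a left adjoint by Proposition~\ref{prop:oplax}(1).

Let $A$ be any commutative algebra. Restriction along $\iota_+$ factors as
\[\Map_{\CAlg(\B)}(C,A)\xrightarrow{\ h\mapsto h\iota\ }\Map^\otimes_{/\B}(\Cob,\B\lsl{A})\xrightarrow{\ \mathrm{ev}_+\ }\Map_\B(b,A).\]
The first map is an equivalence by Proposition~\ref{prop:algebra}. For the second, apply Theorem~\ref{thm:cob} to $\B\lsl{A}$ and to $\B$, and take fibers over $F_b$ and $b$. This shows that $\mathrm{ev}_+$ is the inclusion of the components of those $f$ for which $(b,f)$ is dualizable. By Lemma~\ref{lm:duals}, these are the $f$ for which $\widetilde f$ is a left adjoint in $\B_A$.

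When $A$ is rigid, Lemma~\ref{lm:rigid} says that these are exactly the left adjoints $b\to A$, that is, the morphisms of $\B^\dbl$. The final assertion follows by Observation~\ref{obs:hyp}.
\end{proof}

By Remark~\ref{rmk:unique}, this includes the statement of \cite[Theorem 3.1]{Ram}, with the same algebra structure.

\appendix
\section{Oplax colimits as commutative algebras}\label{app}

Here we prove Proposition~\ref{prop:algebra}. Oplax colimits form a partially defined left adjoint to the lax slice functor $Z\mapsto\B\lsl{Z}$, and that functor is lax symmetric monoidal. This makes the problem $1$-categorical.

\begin{recoll}
We use two standard facts about a symmetric monoidal category $D$.
\begin{enumerate}
\item Lax symmetric monoidal functors $D\to\CAT$ correspond to symmetric monoidal functors $E\to D$ which are cocartesian fibrations and whose cocartesian edges are closed under tensor products. Monoidal transformations correspond to symmetric monoidal functors over $D$ which preserve cocartesian edges. See \cite[\S\S 2.4.1--2.4.2]{HA} or \cite{MonGro}.
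\item The slice $\CAT_{/D}$ is symmetric monoidal. The tensor product of $G:J\to D$ and $G':J'\to D$ is $G\boxtimes G':(j,j')\mapsto G(j)\otimes G'(j')$. A lax symmetric monoidal functor to $\CAT_{/D}$ is a lax symmetric monoidal functor to $\CAT$ with a monoidal transformation to the constant functor at $D$. In particular, $\CAlg(\CAT_{/D})\simeq\CAlg(\CAT)_{/D}$. See \cite[\S 2.2.2]{HA} and \cite[\S 2]{ACB}.
\end{enumerate}
\end{recoll}

\begin{cons}\label{cons:S}
View $(s,t):\Ar^\lax(\B)\to\B\times\B$ as a functor over the second factor. It is symmetric monoidal, and it preserves cocartesian edges by Recollection~\ref{recoll:arrows}(1). By the two facts above, it straightens to a lax symmetric monoidal functor
\[S:\B\to\CAT_{/\B},\qquad Z\mapsto(s:\B\lsl{Z}\to\B),\]
whose structure maps are given by the tensor product of arrows. On commutative algebras, $S$ gives the symmetric monoidal categories of Construction~\ref{cons:slice}.
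\end{cons}

\begin{lm}\label{lm:partial}
Let $S:D\to E$ be a lax symmetric monoidal functor between symmetric monoidal categories, let $W\in\CAlg(E)$, and let $\iota:W\to S(L)$ be a morphism in $E$. Suppose that for all $n\geq0$ and $Z\in D$, the composite $W^{\otimes n}\to S(L)^{\otimes n}\to S(L^{\otimes n})$ induces an equivalence
\begin{equation}\label{eq:powers}
\Map_D(L^{\otimes n},Z)\to\Map_E(W^{\otimes n},S(Z)).
\end{equation}
Then $L$ refines to a commutative algebra and $\iota$ to an algebra map which induces an equivalence $\Map_{\CAlg(D)}(L,A)\simeq\Map_{\CAlg(E)}(W,S(A))$ for every $A\in\CAlg(D)$.
\end{lm}
\begin{proof}
Give $\Fun(\Delta^1,E)$ the pointwise tensor product, and form the pullback of $\infty$-operads
\[\mathcal O=\Comm\times_E\Fun(\Delta^1,E)\times_E D\]
along $W:\Comm\to E$ at the source and $S:D\to E$ at the target. An object of $\mathcal O$ is a pair $(Z,\,p:W\to S(Z))$. Likewise, $\CAlg(\mathcal O)$ is the category of commutative algebras $A$ in $D$ with an algebra map $W\to S(A)$. We must show that $\ell=(L,\iota)$ underlies an initial object of $\CAlg(\mathcal O)$.

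By construction, the anima of $n$-ary operations $\Mul_{\mathcal O}(\ell,\dots,\ell;(Z,p))$ is the fiber of \eqref{eq:powers} over $W^{\otimes n}\to W\xrightarrow{p}S(Z)$. It is therefore contractible, for all $n\geq0$ and all $(Z,p)$. In particular, the full suboperad spanned by $\ell$ is equivalent to $\Comm$. Its inclusion is a commutative algebra $\overline\ell$ with underlying object $\ell$.

Let $a$ be any commutative algebra in $\mathcal O$, and regard $\overline\ell$ and $a$ as sections of $\mathcal O^\otimes\to\Fin_*$. By the end formula for natural transformations \cite[Proposition 5.1]{GHN}, $\Map(\overline\ell,a)$ is a limit over the twisted arrow category of $\Fin_*$. Its term at $\varphi:\langle n\rangle\to\langle n'\rangle$ is the anima of maps $\overline\ell\langle n\rangle\to a\langle n'\rangle$ over $\varphi$. This is a product of anima of the form $\Mul_{\mathcal O}(\ell,\dots,\ell;a\langle1\rangle)$, so it is contractible. Hence $\overline\ell$ is initial.
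\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
Let $\iota$ exhibit $L$ as the oplax colimit of $F$. The symmetric monoidal functor $F$ is a commutative algebra $W$ in $\CAT_{/\B}$, and $\iota$ is a morphism $W\to S(L)$, for $S$ as in Construction~\ref{cons:S}. Algebra maps $W\to S(A)$ are monoidal cocones. So it is enough to verify the hypothesis of Lemma~\ref{lm:partial}.

The morphism $W^{\otimes n}\to S(L^{\otimes n})$ is the oplax cocone from $F^{\boxtimes n}:I^n\to\B$ to $L^{\otimes n}$ with components $\iota_{i_1}\otimes\dots\otimes\iota_{i_n}$. We need it to be an oplax colimit cocone, which is clear for $n=0$. In general, the oplax colimit over a category $J$ is the colimit weighted by $j\mapsto(J_{j/})\op$, cf.\ \cite{GHN}. The weight for $I^n$ is thus the external product of $n$ copies of the weight for $I$. By the Fubini theorem for weighted colimits, the oplax colimit of $F^{\boxtimes n}$ can be computed one variable at a time. Since each $X\otimes-$ preserves the oplax colimit of $F$, the result is $L^{\otimes n}$ with the cocone above.
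\end{proof}

\end{document}
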